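\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsthm,mathrsfs}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\rt}{\mathrm{t}}
\newcommand{\Ga}{{\mathbb G}_{\mathrm{a}}}
\newcommand{\Gm}{{\mathbb G}_{\mathrm{m}}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\ft}{{\mathfrak t}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fgl}{\mathfrak{gl}}
\newcommand{\OOO}{{\mathscr O}}
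\newcommand{\UUU}{{\mathscr U}}
\newcommand{\TTT}{{\mathscr T}}
\newcommand{\cP}{{\mathcal P}}

\numberwithin{equation}{subsection}
\newtheorem{mthm}{Theorem}
\renewcommand{\themthm}{\Alph{mthm}}
\swapnumbers
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{scor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{srem}[equation]{Remark}
\renewcommand{\theenumi}{\textup{(\roman{enumi})}}
\renewcommand{\labelenumi}{\theenumi}

\title[Fano--Mukai fourfolds in any characteristic]{Automorphism group schemes of Fano--Mukai fourfolds of genus $10$ in any characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Prokhorov and Zaidenberg classified the automorphism groups of Fano--Mukai fourfolds of genus $10$ in characteristic zero. We determine the automorphism group schemes in every characteristic. Three new ones occur in characteristic $3$, among them $\PGL_3\rtimes\ZZ/2\ZZ$ and the non-reduced $\Ga^2\rtimes(\mu_3\times\ZZ/2\ZZ)$.

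The answer has a uniform form: the moduli stack of these fourfolds over $\ZZ$ is the stack of invertible traceless $3\times3$ matrices up to scaling, conjugation and transposition. We also treat all singular hyperplane sections of the adjoint variety of $\mathrm G_2$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}\tableofcontents

\section*{Introduction}

We work over an algebraically closed field $\Bbbk$ of any characteristic $p\ge0$. A \emph{Fano--Mukai fourfold of genus $10$} is a smooth projective fourfold $V$ such that $\Pic(V)$ is generated by a very ample line bundle $\OOO_V(1)$ of degree $18$ and $\omega_V\cong\OOO_V(-2)$. Automorphism groups and stabilizers are understood as group schemes.

For $p=0$, Prokhorov and Zaidenberg \cite{PZ18,PZ21} proved that $\Aut(V)$ is one of
\[
\Gm^2\rtimes\ZZ/2\ZZ,\qquad \Gm^2\rtimes\ZZ/6\ZZ,\qquad \GL_2\rtimes\ZZ/2\ZZ,\qquad(\Ga\times\Gm)\rtimes\ZZ/2\ZZ,
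\]
that each of the last three groups occurs for a single fourfold, and that $\Aut(V)$ is the stabilizer of $V$ in the group of type $\mathrm G_2$. We remove the assumption on the characteristic. The list changes for $p=2$ and $p=3$, but one construction explains all cases.

Put $M=\fgl_3/\Bbbk\cdot\mathbf 1$, so that the trace form identifies $M^\vee$ with $\fsl_3$. The commutator is a well-defined map $\wedge^2M\to\fsl_3$. A nonzero $A\in\fsl_3$ defines a hyperplane $A^\perp\subset M$ and a closed subscheme
\[
V_A=\bigl\{\langle X,Y\rangle\in\Gr(2,A^\perp)\ :\ XY-YX=0\ \text{in}\ \fsl_3\bigr\}.
\]
The group $\Gamma=\Aut(\PGL_3)=\PGL_3\rtimes\langle\tau\rangle$ acts on $M$ and on $\fsl_3$ by conjugation and by $\tau(X)=-X^{\rt}$. We write $E_{ij}$ for the matrix units, $\Pi=E_{21}+E_{32}+E_{13}$ for the cyclic permutation matrix, and $\mathrm U_3$ for the group of upper unitriangular matrices. Our main result is the following.

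\begin{mthm}\label{thm:A}
In every characteristic the following hold.
\begin{enumerate}
\item\label{A:i}
The Fano--Mukai fourfolds of genus $10$ are, up to isomorphism, exactly the $V_A$ with $\tr A=0$ and $\det A\ne0$. One has $V_A\cong V_{A'}$ if and only if $A'$ is conjugate to a scalar multiple of $A$.
\item\label{A:ii}
The group scheme $\Aut(V_A)$ is the stabilizer $\Gamma_{[A]}$ of the point $[A]\in\PP(\fsl_3)$.
\item\label{A:iii}
The complete list is as follows. The first row is a one-parameter family, and every other row is a single fourfold.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|l|l}
p&A&\Aut(V_A)\\ \hline
\text{any}&\text{distinct eigenvalues, } [A]\not\sim[\Pi]&\Gm^2\rtimes\ZZ/2\ZZ\\
\ne3&\Pi&\Gm^2\rtimes\ZZ/6\ZZ\\
\ne2,3&\diag(1,1,-2)&\GL_2\rtimes\ZZ/2\ZZ\\
\ne2,3&\diag(1,1,-2)+E_{12}&(\Ga\times\Gm)\rtimes\ZZ/2\ZZ\\ \hline
3&\mathbf 1&\PGL_3\rtimes\ZZ/2\ZZ\\
3&\mathbf 1+E_{13}&(\mathrm U_3\rtimes\Gm)\rtimes\ZZ/2\ZZ\\
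3&\Pi&\Ga^2\rtimes(\mu_3\times\ZZ/2\ZZ)
\end{array}
\]
In particular, $\Aut(V_A)$ is non-reduced in the last row and only there.
\item\label{A:iv}
Let $\Omega\subset\PP^{13}$ be the adjoint variety of the simple group $G$ of type $\mathrm G_2$. The Fano--Mukai fourfolds of genus $10$ are the smooth hyperplane sections of $\Omega$. For any hyperplane section $V$, smooth or not, $\Aut(V)$ is the scheme-theoretic stabilizer of $V$ in $G$.
\end{enumerate}
\end{mthm}

For $p=0$, assertion \ref{A:iii} without its middle column, and \ref{A:iv} for smooth $V$, recover the main theorem of \cite{PZ21} and Mukai's realization \cite{Muk89}. Assertions \ref{A:i} and \ref{A:ii} appear to be new in that case too. They extend to arbitrary base schemes.

\begin{mthm}\label{thm:B}
Let $\cP\subset\PP(\fsl_3)=\PP^7_\ZZ$ be the complement of the cubic $\det=0$. Then $A\mapsto V_A$ is an isomorphism from $[\cP/\Gamma]$ onto the stack over $\ZZ$ of smooth proper families whose geometric fibres are Fano--Mukai fourfolds of genus $10$.
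\end{mthm}

Corollary~\ref{cor:fields} spells this out over an arbitrary field. Our last result removes the smoothness assumption.

\begin{mthm}\label{thm:C}
Up to isomorphism, $\Omega$ has exactly six singular hyperplane sections if $p\ne2$, and exactly eight if $p=2$. The automorphism group scheme is non-reduced for five of them if $p=2$, for one if $p=3$, and for none otherwise. The reduced groups and the dimensions of the Lie algebras are listed in Theorem~\textup{\ref{thm:sing}}.
\end{mthm}

Over $\mathbb C$, the theorem of \cite{PZ21} was extended to smooth hyperplane sections of other generalized Grassmannians in \cite{BM21}, and general Mukai varieties are treated in \cite{DM21}. In characteristic zero, existence and uniqueness of Mukai models with factorial terminal singularities are proved in \cite{BKM25}. In positive characteristic, automorphism groups of Fano threefolds of degrees $5$ and $22$ are studied in \cite{IKTT25,IKTT26}.

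Several ingredients of our construction have earlier sources. The sixfold of all abelian planes in $\fsl_3(\mathbb C)$ is a variety of reductions of \cite{IM05}. Three-forms of type $\mathrm G_2$ were obtained by restricting the Cartan form of $\mathrm{SU}(3)$ in \cite{Le06}. The role of $\Gamma$ is suggested by \cite{KR13}, where the lines on a complex $V$ are shown to form the flag variety of $\PGL_3$. To embed an abstract $V$ in $\Omega$ when $p>0$, and only for this, we use the theorems on threefolds of \cite{KanT26} and \cite{KawT25}.

Section~\ref{sec:prelim} collects facts about $\Omega$. Theorem~\ref{thm:A}\ref{A:iv} is proved in Section~\ref{sec:mukai}, the rest of Theorem~\ref{thm:A} and Theorem~\ref{thm:B} in Section~\ref{sec:aut}, and Theorem~\ref{thm:C} in Section~\ref{sec:sing}.

\section{Preliminaries}\label{sec:prelim}

\subsection{The adjoint variety}\label{ss:adjoint}
Fix a maximal torus $T\subset G$ and put $\ft=\Lie T$, $\fg=\Lie G$. Let $\Delta$ be the root system, with short simple root $\alpha$, long simple root $\beta$ and highest root $\theta=3\alpha+2\beta$. Let $B$ be the Borel subgroup of the positive roots and $P\supset B$ the reduced parabolic subgroup whose Levi factor has roots $\pm\alpha$. We use Chevalley root vectors $e_\gamma$, coroots $H_\gamma\in\ft$ and root subgroups $U_\gamma=\{u_\gamma(s)\}$. Since $G$ is both adjoint and simply connected, $H_\gamma\ne0$ and $\gamma|_\ft\ne0$ for all $\gamma\in\Delta$.

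The fivefold $\Omega=G/P$ is embedded in $\PP(\fg)$ as the orbit of $[e_\theta]$. It has degree $18$, its Picard group is generated by $\OOO(1)$, and $\omega_\Omega=\OOO(-3)$. As $\fg$ is the Weyl module of highest weight $\theta$, we have
\[
L:=H^0(\Omega,\OOO(1))=\fg^\vee=\ft^\vee\oplus\bigoplus_{\gamma\in\Delta}\Bbbk f_\gamma ,
\]
where $f_\gamma$ is dual to $e_{-\gamma}$ and so has weight $\gamma$. For $0\ne h\in L$ let $V(h)\subset\Omega$ be the corresponding hyperplane section. The $T$-fixed points of $\Omega$ are the $[e_\gamma]$ with $\gamma$ long, and the affine tangent space at $[e_\gamma]$ is
\begin{equation}\label{eq:tangent}
\bigl\langle\, e_\gamma,\ H_\gamma,\ e_\delta\ :\ \langle\delta,\gamma^\vee\rangle=1\,\bigr\rangle .
\end{equation}

We quote the following results. All of them hold for every $p$.
\begin{itemize}
\item[(a)] $\Aut(\Omega)=G$ as group schemes, and $H^1(\Omega,\TTT_\Omega)=0$ \cite{Dem77}.
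\item[(b)] $\Omega$ is projectively normal, and $H^i(\Omega,\OOO(n))=0$ for $0<i<5$ and all $n$ \cite[II.4, II.5, II.14]{Jan03}. So its homogeneous coordinate ring is Cohen--Macaulay.
\item[(c)] Let $Y$ be an effective ample divisor on a smooth projective variety $Z$ of dimension $\ge4$. If $H^i(Y,\OOO_Y(-nY))=0$ for $i=1,2$ and all $n\ge1$, then $\Pic Z\to\Pic Y$ is bijective \cite[XII, 3.6]{SGA2}.
\item[(d)] Kodaira vanishing holds on smooth Fano threefolds \cite[Theorem~B]{KawT25}.
\item[(e)] A smooth Fano threefold $X$ with $\Pic X=\ZZ K_X$ and $(-K_X)^3=18$ is isomorphic to a linear section of $\Omega$ of codimension two. See \cite{Muk89}, \cite[Theorem~1.1]{BKM25} for $p=0$ and \cite[Theorem~1.2]{KanT26} for $p>0$.
\end{itemize}

\subsection{The Grassmannian model}
The group $G$ acts faithfully on the space $W$ of traceless split octonions, which is its $7$-dimensional Weyl module. There is a basis $u_1,u_2,u_3,v_1,v_2,v_3,w$ of $W$ with weights $\varepsilon_i,-\varepsilon_i,0$, where the $\varepsilon_i$ are short roots with sum zero, such that $G$ preserves
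\[
\varphi=x_1x_2x_3+y_1y_2y_3+z(x_1y_1+x_2y_2+x_3y_3)\in\wedge^3W^\vee .
\]
Here $x_i,y_i,z$ is the dual basis, and products of forms are exterior products. We write $\iota$ for contraction and $\UUU$ for the tautological bundle on a Grassmannian. The next lemma is well known; we check it in all characteristics.

\begin{lem}\label{lem:grass}
The scheme $Z\subset\Gr(2,W)$ of planes $\langle a,b\rangle$ with $\varphi(a,b,\cdot)=0$ is $G$-isomorphic to $\Omega$, and this identifies $L$ with $\wedge^2W^\vee/\iota_W\varphi$. An element $\xi=\sum c_ix_iy_i$ of $\ft^\vee\subset L$ satisfies $\xi(H_\gamma)\ne0$ for all long $\gamma$ if and only if $c_1,c_2,c_3$ are distinct.
\end{lem}

\begin{proof}
The $T$-fixed points of $Z$ are the six planes $\langle u_i,v_j\rangle$, $i\ne j$. Their Pl\"ucker weights are the long roots, so they lie on one closed orbit $O$, a bijective image of $G/P$. Linearizing the seven equations, one finds that the affine tangent space of $Z$ at $u_1\wedge v_2$ has the basis
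\[
u_1\wedge v_2,\quad u_3\wedge v_2,\quad u_1\wedge v_3,\quad w\wedge v_2-u_1\wedge u_3,\quad u_1\wedge w-v_3\wedge v_2,\quad u_1\wedge v_1-u_2\wedge v_2 .
\]
Thus $Z$ is smooth of dimension $5$ along $O$. Every component of $Z$ contains a $T$-fixed point, so $Z=O$. The scheme $Z$ is the zero locus of a regular section of $(W/\UUU)^\vee(1)$, so its degree does not depend on $p$ and equals $\deg\Omega$. Hence the finite map $G/P\to Z$ is birational, and therefore an isomorphism.

The six tangent spaces together contain vectors of all twelve root weights and two independent vectors of weight zero. So $\wedge^2W^\vee\to L$ is onto, and its kernel is $\iota_W\varphi$ for dimension reasons. Finally, comparison with \eqref{eq:tangent} shows that the lines $\Bbbk H_\gamma$, $\gamma$ long, are spanned by the vectors $u_i\wedge v_i-u_j\wedge v_j$.
\end{proof}

\subsection{Hyperplane sections}
For $\xi\in\ft^\vee$ put $\Delta_\xi=\{\gamma\in\Delta:\xi(H_\gamma)=0\}$, and let $\Delta_\xi^+$ be its set of positive roots. The normal form below goes back to \cite{KW76}.

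\begin{lem}\label{lem:normal}
Every nonzero $h\in L$ is $G$-conjugate to an element $\xi+\nu$ with $\xi\in\ft^\vee$ and $\nu\in\langle f_\gamma:\gamma\in\Delta^+_\xi\rangle$. The closure of $Gh$ contains $\xi$. The section $V(h)$ is smooth if and only if $\Delta_\xi$ contains no long root.
\end{lem}

\begin{proof}
We have $u_\gamma(s)\xi=\xi\pm s\,\xi(H_\gamma)f_\gamma$. Put $L_+=\langle f_\gamma:\gamma>0\rangle$. The map $G\times^B(\ft^\vee\oplus L_+)\to L$ is proper, and its differential at $(1,\xi)$ is onto for general $\xi$. So it is surjective, and we may take $h=\xi+\nu$ with $\nu\in L_+$. If $\gamma>0$ and $\gamma\notin\Delta_\xi$, a suitable $u_\gamma(s)$ removes the $f_\gamma$-term and otherwise changes only terms of greater height. Induction on the height gives the normal form. A one-parameter subgroup of $T$ contracts $\nu$ to zero.

Suppose that $\Delta_\xi$ has no long root. By \eqref{eq:tangent}, $V(\xi)$ is smooth at the $T$-fixed points, hence everywhere by Borel's fixed point theorem. Smoothness is open, so $V(h)$ is smooth.

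Otherwise let $\gamma\in\Delta_\xi$ be a long root of maximal height. The reflections in $\delta\in\Delta^+_\xi$ fix $\xi$ and so preserve $\Delta_\xi$. Hence $\langle\delta,\gamma^\vee\rangle\ge0$ for all these $\delta$. Then $h$ vanishes on \eqref{eq:tangent}, and $V(h)$ is singular at $[e_\gamma]$.
\end{proof}

Bott's theorem is not available for $p>0$. The following lemma replaces it.

\begin{lem}\label{lem:vanishing}
$H^i(\Omega,\TTT_\Omega(-m))=0$ for all $i\le3$ and $m\ge1$.
\end{lem}

\begin{proof}
We pull back to the full flag variety and write line bundles there as weights $(a,b)$ in the basis of fundamental weights. Thus $\alpha=(2,-1)$, $\beta=(-3,2)$ and $\OOO(1)=(0,1)$. We use three rules valid for all $p$ \cite[II.4.5, II.5.4]{Jan03}. A dominant weight has no higher cohomology. A weight with a coordinate $-1$ is \emph{acyclic}, meaning that it has no cohomology at all. If $\gamma$ is simple and $\langle\lambda,\gamma^\vee\rangle=-n-1$ with $n\in\{1,2\}$, then $H^i(\lambda)\cong H^{i-1}(\lambda+n\gamma)$; we write $\lambda\rightsquigarrow\lambda+n\gamma$. So all weights in the chains
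\[
(3,-3)\rightsquigarrow(-3,1)\rightsquigarrow(1,-1),\qquad
(-3,0)\rightsquigarrow(1,-2)\rightsquigarrow(-2,0)\rightsquigarrow(0,-1)
\]
are acyclic. Also $(3,-2)\rightsquigarrow(0,0)$ and $(-3,b)\rightsquigarrow(1,b-2)$.

The pullback of $\TTT_\Omega(-m)$ is filtered by the line bundles
\[
(0,1-m),\quad(3,-1-m),\quad(1,-m),\quad(-1,1-m),\quad(-3,2-m).
\]
For $m=2$ all five are acyclic. For $m=1$ only $(0,0)$ and $(3,-2)$ contribute, so $H^i=0$ for $i\ge2$ and $h^0=h^1\le1$. A nonzero section would be $G$-invariant. At the point $[e_{-\theta}]$, with stabilizer $P^-$, it would give a $P^-$-stable line of weight $\theta$ in $\fg/\Lie P^-$. This is impossible, as $[e_{-\beta},e_\theta]=\pm e_{3\alpha+\beta}$.

For $m=n+3\ge3$ the Serre dual bundle $\TTT_\Omega^\vee(n)$ is filtered by
\[
(0,n-1),\quad(-3,n+1),\quad(-1,n),\quad(1,n-1),\quad(3,n-2).
\]
By the rules above, none of these has cohomology in degree $\ge2$.
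\end{proof}

\section{The Mukai realization}\label{sec:mukai}

The argument of this section is of a kind familiar from deformations of cones and universal extensions, see \cite{Pin74,CDS20}. Let $S$ be the symmetric algebra of $L$, and let $R_\Omega=S/I$ be the coordinate ring of $\Omega$. Let $X\subset\Omega$ be cut out in codimension $c\in\{1,2\}$ by $c$ linear forms, and let $R_X$ be the quotient of $R_\Omega$ by these forms. By \ref{ss:adjoint}(b),
\[
R_X=\bigoplus_nH^0(X,\OOO(n)),\qquad H^1(X,\OOO(n))=H^2(X,\OOO(n))=0\quad\text{for all }n.
\]

\begin{lem}\label{lem:hom}
Every $S$-linear map $I\to R_X$ of degree $-1$ is induced by the derivation $\partial_v$ for a unique $v\in L^\vee$. Every such map of degree $\le-2$ is zero.
\end{lem}

\begin{proof}
Let $N$ be the normal bundle of $\Omega$ in $\PP^{13}$ and let $m\ge1$. The maps of degree $-m$ inject into $H^0(X,N|_X(-m))$. Lemma~\ref{lem:vanishing} and the Koszul complex give $H^i(X,\TTT_\Omega|_X(-m))=0$ for $i=0,1$. So the normal and Euler sequences give isomorphisms
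\[
L^\vee\otimes H^0(X,\OOO(1-m))\cong H^0(X,\TTT_{\PP^{13}}|_X(-m))\cong H^0(X,N|_X(-m)).
\]
For $m\ge2$ these spaces vanish. For $m=1$ the composite is $v\mapsto\partial_v$.
\end{proof}

\begin{lem}\label{lem:lift}
Let $\Lambda$ be a $\Bbbk$-algebra, $C=\bigoplus_{n\ge0}C_n$ a graded $\Lambda$-algebra, and $t\in C_1$ a non-zero-divisor. Fix a graded isomorphism $C/tC\cong R_X\otimes\Lambda$. Then the projection $R_\Omega\otimes\Lambda\to C/tC$ has a unique lift to a graded $\Lambda$-algebra homomorphism $R_\Omega\otimes\Lambda\to C$.
\end{lem}

\begin{proof}
Lemma~\ref{lem:hom} remains true after the flat base change to $\Lambda$. Choose a graded lift $\rho\colon S\otimes\Lambda\to C$. The graded lifts are the $\rho_v$ with $v\in L^\vee\otimes\Lambda$, where $\rho_v(x)=\rho(x)+v(x)t$ for $x\in L$. The map $I\to C/tC$, $f\mapsto\rho(f)/t$, is $S$-linear of degree $-1$, and replacing $\rho$ by $\rho_v$ adds $\partial_v$ to it. So $\rho_v(I)\subset t^2C$ for exactly one $v$. If $\rho_v(I)\subset t^mC$ with $m\ge2$, then $f\mapsto\rho_v(f)/t^m \bmod t$ has degree $-m$, hence is zero. Thus $\rho_v(I)\subset\bigcap_m t^mC=0$.
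\end{proof}

\begin{prop}\label{prop:extend}
Let $h,h'\in L$ be nonzero and let $\Lambda$ be a $\Bbbk$-algebra. Every $\Lambda$-isomorphism $f\colon V(h)_\Lambda\to V(h')_\Lambda$ is the restriction of a unique element of $G(\Lambda)$.
\end{prop}

\begin{proof}
By \ref{ss:adjoint}(c), the Picard groups of $V(h)$ and $V(h')$ are generated by $\OOO(1)$, also over any algebraically closed extension of $\Bbbk$. So $f^*\OOO(1)\otimes\OOO(-1)$ is trivial on the geometric fibres. Since $H^1(V(h),\OOO)=0$, it is pulled back from $\operatorname{Spec}\Lambda$. Hence, locally on $\operatorname{Spec}\Lambda$, the map $f$ comes from a graded isomorphism $R_{V(h')}\otimes\Lambda\cong R_{V(h)}\otimes\Lambda$. Apply Lemma~\ref{lem:lift} with $X=V(h')$, $C=R_\Omega\otimes\Lambda$ and $t=h$. It lifts this isomorphism to a graded endomorphism of $R_\Omega\otimes\Lambda$. The inverse lifts as well, and by uniqueness the two lifts are mutually inverse. By \ref{ss:adjoint}(a), $f$ extends locally to an element of $G$.

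Suppose that $g\in G(\Lambda)$ is the identity on $V(h)_\Lambda$. It acts on $H^0(V(h)_\Lambda,\OOO(1))$ by a unit $\lambda\in\Lambda$. The uniqueness in Lemma~\ref{lem:lift} shows that $\lambda^{-1}g$ is the identity on $L\otimes\Lambda$, so $g=1$. Therefore the local extensions are unique and glue.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:A}\ref{A:iv}}
The assertion on automorphisms is Proposition~\ref{prop:extend}. A smooth $V(h)$ is a Fano--Mukai fourfold of genus $10$ by adjunction and \ref{ss:adjoint}(c).

Conversely, let $V$ be such a fourfold and $C=\bigoplus_nH^0(V,\OOO(n))$. Choose $t\in C_1$ with smooth zero divisor $X$. By \ref{ss:adjoint}(c),(d), $X$ is a Fano threefold with $\Pic X=\ZZ K_X$. By \ref{ss:adjoint}(e) we may write $X=V(h_1)\cap V(h_2)$, and the two polarizations agree because both are $-K_X$. Since $H^1(X,\OOO(n))=0$, all maps $H^1(V,\OOO(n-1))\to H^1(V,\OOO(n))$ are onto. These groups vanish for $n\ll0$, hence for all $n$. So $C/tC=R_X$, and Lemma~\ref{lem:lift} gives $\rho\colon R_\Omega\to C$ with $\rho(h_i)\in\Bbbk t$.

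If $\rho(h_1)=\rho(h_2)=0$, then $C\cong R_X[t]$. In this case $V$ is the cone over $X$, which is singular. So we may assume $\rho(h_1)=0$ and $\rho(h_2)=t$. Then $R_{V(h_1)}\to C$ is onto, and the two rings have the same Hilbert function. Thus $V\cong V(h_1)$.\qed

\begin{srem}
Very ampleness of $\OOO_V(1)$, which is automatic for $p=0$, was used only to find the smooth divisor $X$. We do not prove that this assumption can be dropped for $p>0$.
\end{srem}

\section{Automorphism groups of the smooth fourfolds}\label{sec:aut}

The form $\varphi$ and an equation of $V(h)$ can be assembled into one $3$-form in eight variables. We show that for smooth $V(h)$ this form is always the Cartan form of $M$, so that only the position of the hyperplane $W$ varies.

\subsection{The Cartan form}
The formula $\psi(X,Y,Z)=\tr([X,Y]Z)$ defines a $\Gamma$-invariant element of $\wedge^3M^\vee$. The scheme $V_A\subset\Gr(2,A^\perp)$ is given by the vanishing of $\psi(X,Y,\cdot)$, which is a section of the rank $6$ bundle $(M/\UUU)^\vee(1)$.

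Let $x_1,x_2,x_3,y_1,y_2,y_3$ be the coordinates on $M$ along $E_{23}$, $E_{31}$, $E_{12}$, $-E_{32}$, $-E_{13}$, $-E_{21}$. If $d_1,d_2,d_3$ are the diagonal entries, put $z_1=d_3-d_2$, $z_2=d_1-d_3$, $z_3=d_2-d_1$. Then
\begin{equation}\label{eq:psi}
\psi=x_1x_2x_3+y_1y_2y_3+z_1x_1y_1+z_2x_2y_2+z_3x_3y_3,
\end{equation}
with $z_1+z_2+z_3=0$. The same expression with $z_1=z_2=z_3=z$ is $\varphi$.

The following lemma is classical for $p=0$ \cite{SK77}; see also \cite{CH88} for $\varphi$. We need its scheme-theoretic form for all $p$.

\begin{lem}\label{lem:open}
The orbits of $[\varphi]\in\PP(\wedge^3W^\vee)$ under $\PGL(W)$ and of $[\psi]\in\PP(\wedge^3M^\vee)$ under $\PGL(M)$ are open, and the orbit maps are smooth. The stabilizers are $G$ and $\Gamma$, respectively.
\end{lem}

\begin{proof}
Let $(N,\omega,K)$ be $(W,\varphi,G)$ or $(M,\psi,\Gamma)$. Since $\fgl(N)\omega=N^\vee\wedge\iota_N\omega$, smoothness means that every cubic monomial vanishes in the quotient of $\wedge^\bullet N^\vee$ by the ideal generated by $\omega$ and $\iota_N\omega$. In this quotient
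\[
x_2x_3=z_1y_1,\qquad y_2y_3=-z_1x_1,
\]
together with the cyclic permutations of these relations. For $\psi$ we also have $x_1y_1=x_2y_2=x_3y_3$. It suffices to treat monomials up to cyclic permutations and the symmetry $x_i\leftrightarrow y_i$, $z_i\mapsto-z_i$. Note that any two of the $z_i$ span the same space as all three.

Multiplying $y_2y_3=-z_1x_1$ by $x_1$, $y_2$, $z_1$ gives $x_1y_2y_3=z_1x_1y_2=z_1y_2y_3=0$. Multiplying $x_3x_1=z_2y_2$ by $x_1$ gives $z_2x_1y_2=0$. Next, $x_1x_2y_2=-z_3y_2y_3$. The right side vanishes for $\varphi$ and the left side for $\psi$, so both always vanish. Hence $x_3x_1y_3=z_2y_2y_3=0$ and $z_2z_1x_1=-z_2y_2y_3=0$. Finally,
\[
x_1x_2x_3=y_1y_2y_3=-z_ix_iy_i\quad\text{for each }i,\qquad\text{so}\qquad0=\omega=(-2+3)z_ix_iy_i .
\]
The monomial $z_jx_iy_i$ equals $z_ix_iy_i$ for $\varphi$ and $z_jx_jy_j$ for $\psi$. This covers all monomials.

So the stabilizer is smooth, of dimension $48-34=14$ or $63-55=8$. The group $K$ acts faithfully on $N$ and has trivial centre, so it embeds in $\PGL(N)$. Thus $K^0$ is the neutral component of the stabilizer. As $K=\Aut(K^0)$, any point of the stabilizer centralizes $K^0$ after multiplication by a point of $K$. A linear representative then commutes with $K^0$, because $K^0$ has no nontrivial characters. It is a scalar, because $W$ and $M^\vee=\fsl_3$ are each generated by a one-dimensional weight space.
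\end{proof}

Call a $3$-form in seven or eight variables \emph{generic} if it is linearly equivalent to $\varphi$ or $\psi$, respectively. This is an open condition. For $\eta\in\wedge^2W^\vee$ consider the form
\[
\psi_\eta=\varphi+e^*\wedge\eta\qquad\text{on}\qquad W\oplus\Bbbk e,
\]
where $e^*$ is the coordinate along $e$. Let $h$ be the class of $\eta$ in $L=\wedge^2W^\vee/\iota_W\varphi$. If $h=0$, say $\eta=\iota_a\varphi$, then $\iota_{e-a}\psi_\eta=0$ and $\psi_\eta$ is not generic. If $h\ne0$, then by Lemma~\ref{lem:grass} the scheme of planes $\langle a,b\rangle\subset W$ with $\psi_\eta(a,b,\cdot)=0$ is $V(h)$. Consequently, a linear isomorphism of pairs $(\psi,A^\perp)\cong(\psi_\eta,W)$ induces an isomorphism $V_A\cong V(h)$.

\begin{lem}\label{lem:pairs}
Let $\eta,\eta'$ have nonzero classes $h,h'\in L$, and let $\Lambda$ be a $\Bbbk$-algebra. Restriction to $W$ is a bijection from the set of elements of $\PGL(W\oplus\Bbbk e)(\Lambda)$ that preserve $W$ and take $[\psi_\eta]$ to $[\psi_{\eta'}]$ onto the set of elements of $G(\Lambda)$ that take $[h]$ to $[h']$.
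\end{lem}

\begin{proof}
The restriction of such an element preserves $[\varphi]$, so by Lemma~\ref{lem:open} it is a unique $g\in G(\Lambda)$. The projective transformations extending $g$ are represented uniquely by the linear maps that equal $g$ on $W$ and send $e$ to $\lambda e+a$, with $\lambda\in\Lambda^\times$ and $a\in W\otimes\Lambda$. Such a map pulls $\psi_{\eta'}$ back to $\varphi+e^*\wedge g^*(\lambda\eta'+\iota_a\varphi)$. So the condition on $(\lambda,a)$ is
\[
g^*(\lambda\eta'+\iota_a\varphi)=\eta .
\]
It has a solution exactly when $g[h]=[h']$, and the solution is then unique.
\end{proof}

\begin{prop}\label{prop:key}
$\,$
\begin{enumerate}
\item\label{key:i}
Let $0\ne A\in\fsl_3$. The form $\psi|_{A^\perp}$ is generic if and only if $\det A\ne0$. In this case $(\psi,A^\perp)\cong(\psi_\eta,W)$ for some $\eta$ with $V(h)$ smooth.
\item\label{key:ii}
If $V(h)$ is smooth, then $(\psi_\eta,W)\cong(\psi,A^\perp)$ for some $A\in\fsl_3$ with $\det A\ne0$.
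\end{enumerate}
\end{prop}

\begin{proof}
First let $A=\diag(a_1,a_2,a_3)$ be traceless and invertible, scaled so that $a_1a_2a_3=1$. As a linear form on $M$ it equals $a_1z_2-a_2z_1$. Choose diagonal elements $w,e\in M$ with $z_i(w)=a_i$ and $z_i(e)=b_i$, where $a_1b_2-a_2b_1=1$. Then $A^\perp$ is spanned by $w$ and the off-diagonal matrices. Replacing the coordinate $x_i$ by $a_ix_i$ turns \eqref{eq:psi} into $\psi_\eta$, where
\[
\eta=\sum c_ix_iy_i,\qquad c_i=b_i/a_i,\qquad(c_3-c_2,\ c_1-c_3,\ c_2-c_1)=(a_1,a_2,a_3).
\]
By Lemmas~\ref{lem:grass} and~\ref{lem:normal}, the points $[h]$ obtained in this way are exactly the $[\xi]\in\PP(\ft^\vee)$ with $V(\xi)$ smooth.

\ref{key:i} On the open set of those $A$ for which $\psi|_{A^\perp}$ is generic, we have $(\psi,A^\perp)\cong(\psi_\eta,W)$ for some $\eta$ with $h\ne0$. There $V_A$ has the expected dimension $4$, so the $V_A$ form a flat family. The subset where $V_A$ is smooth is thus open and invariant under conjugation. It contains the invertible diagonal matrices. The conjugacy class of any invertible $A$ has such a matrix in its closure, so the subset contains $A$.

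Now let $\det A=0$. By the Jordan form, $A$ is conjugate to one of
\[
a(E_{11}-E_{22})+bE_{12}=[E_{12},\,aE_{21}+bE_{22}],\qquad E_{12}+E_{23}=[E_{13},\,E_{32}-E_{21}].
\]
So $A=[X,Y]$ with $X$ nilpotent of rank one. The $2$-form $\iota_X\psi$ has rank $\dim[X,\fgl_3]=4$. Its kernel contains $X$ and lies in $A^\perp$, because $A=\psi(X,Y,\cdot)$. Hence $\iota_X(\psi|_{A^\perp})$ has rank $2$. On the other hand, the set of $[a]\in\PP(W)$ with $\operatorname{rank}\iota_a\varphi\le2$ is closed, $T$-stable and contains none of the seven $T$-fixed points, so it is empty. Thus $\psi|_{A^\perp}$ is not generic.

\ref{key:ii} By Lemmas~\ref{lem:open} and~\ref{lem:pairs}, the set of $h$ with $\psi_\eta$ generic is well defined, open and $G$-stable. We saw that it contains every $\xi\in\ft^\vee$ with $V(\xi)$ smooth. By Lemma~\ref{lem:normal} it contains every $h$ with $V(h)$ smooth. An isomorphism $\psi_\eta\cong\psi$ takes $W$ to some $A^\perp$, and $\det A\ne0$ by \ref{key:i}.
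\end{proof}

\subsection{Proof of Theorem~\ref{thm:A}\ref{A:i}--\ref{A:ii}}
By Theorem~\ref{thm:A}\ref{A:iv} and Proposition~\ref{prop:key}, the Fano--Mukai fourfolds of genus $10$ are exactly the $V_A$ with $\det A\ne0$. Take two such matrices, and identify $(\psi,A^\perp)\cong(\psi_\eta,W)$ and $(\psi,A'^\perp)\cong(\psi_{\eta'},W)$. For every $\Bbbk$-algebra $\Lambda$, restriction gives maps
\begin{equation}\label{eq:isom}
\{g\in\Gamma(\Lambda):g[A]=[A']\}\longrightarrow\{g\in G(\Lambda):g[h]=[h']\}\longrightarrow\operatorname{Isom}(V_A,V_{A'})(\Lambda).
\end{equation}
The first is bijective by Lemmas~\ref{lem:open} and~\ref{lem:pairs}, and the second by Proposition~\ref{prop:extend}. Taking $A'=A$ gives \ref{A:ii}. Every matrix is conjugate to its transpose, so $\Gamma$ and $\PGL_3$ have the same orbits in $\PP(\fsl_3)$. This gives \ref{A:i}.\qed

\subsection{Proof of Theorem~\ref{thm:A}\ref{A:iii}}
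Let $x^3+cx-d$, with $d\ne0$, be the characteristic polynomial of $A$. If the eigenvalues are distinct, then $c^3/d^2$ determines $[A]$ up to conjugacy. The case $c\ne0$ is the first row of the table, and the case $c=0$ is the second. Otherwise we may scale the eigenvalues to be $1,1,-2$. This is impossible for $p=2$. For $p\ne2,3$ there are two Jordan forms, and $c=-3\ne0$. For $p=3$ the matrix is unipotent, and its three Jordan types are represented by $\mathbf1$, $\mathbf1+E_{13}$ and $\Pi$. So the table lists each isomorphism class exactly once.

Take $A$ diagonal in the first row. In each row there is a symmetric permutation matrix $J$ with $JA^{\rt}J^{-1}=A$. It is the identity for diagonal $A$, and the transposition $(12)$, $(13)$, $(23)$ for $\diag(1,1,-2)+E_{12}$, $\mathbf1+E_{13}$, $\Pi$, respectively. Then $\sigma=\Ad(J)\tau$ is an involution fixing $[A]$, so
\[
\Gamma_{[A]}=(\PGL_3)_{[A]}\rtimes\langle\sigma\rangle .
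\]
Define a character $\chi$ of $(\PGL_3)_{[A]}$ by $gAg^{-1}=\chi(g)A$. Its kernel $Z_A$ is the unit group of the commutant of $A$ modulo scalars, hence is smooth and connected. In the seven rows it is
\[
\Gm^2,\quad\Gm^2,\quad\GL_2,\quad\Ga\times\Gm,\quad\PGL_3,\quad\mathrm U_3\rtimes\Gm,\quad\Ga^2 .
\]
In the last row the commutant is $\Bbbk[x]/(x-1)^3$, and the isomorphism with $\Ga^2$ is given by the truncated exponential.

Comparing characteristic polynomials gives $\chi^3=1$ and $\chi^2c=c$. So $\chi=1$ whenever $c\ne0$. Clearly $\chi=1$ for $A=\mathbf1$. For $A=\mathbf1+E_{13}$, all $2\times2$ minors of $\chi A-\mathbf1=gE_{13}g^{-1}$ vanish. One of them is $-\chi(\chi-1)$, so again $\chi=1$. These identities hold on points with values in any $\Bbbk$-algebra. Hence $\Gamma_{[A]}=Z_A\rtimes\ZZ/2\ZZ$ unless $A=\Pi$.

For $A=\Pi$, the map $\zeta\mapsto\diag(1,\zeta,\zeta^2)$ is a section of $\chi$ over $\mu_3$, and it commutes with $\sigma$. Therefore
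\begin{equation}\label{eq:Pi}
\Gamma_{[\Pi]}=Z_\Pi\rtimes(\mu_3\times\ZZ/2\ZZ).
\end{equation}
This gives the second and the last rows.\qed

\begin{srem}
The proof specifies the semidirect products. The involution $\sigma$ acts by $g\mapsto J(g^{\rt})^{-1}J^{-1}$. If $Z_A$ is abelian, it consists of polynomials in $A$, and $\sigma$ inverts it. The group $\mu_3$ acts on $Z_\Pi$ through the substitution $\Pi\mapsto\zeta\Pi$. Moreover, \eqref{eq:Pi} holds over $\ZZ$. So the non-reduced group is the reduction modulo $3$ of the group $\Gm^2\rtimes\ZZ/6\ZZ$ found in \cite{PZ21}.
\end{srem}

\subsection{Proof of Theorem~\ref{thm:B}}
The definition of $V_A$ makes sense over $\ZZ$. It gives the zero scheme of a section of a rank $6$ bundle on a Grassmann bundle of relative dimension $10$ over $\cP$. Its geometric fibres are smooth of dimension $4$, so it is smooth over $\cP$. It is also $\Gamma$-equivariant. We obtain a morphism $\Phi\colon[\cP/\Gamma]\to\mathcal F$ to the algebraic stack of smooth proper families with relatively ample anticanonical bundle.

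We claim that the Kodaira--Spencer map is onto at every geometric point $[A]$ of $\cP$. Identify $(\psi,A^\perp)$ with $(\psi_\eta,W)$, and put $V=V_A=V(h)$. By \ref{ss:adjoint}(a) and Lemma~\ref{lem:vanishing}, $H^1(V,\TTT_\Omega|_V)=0$. So every first-order deformation of $V$ has the form $V(h+\epsilon h')$. This is the subscheme of $\Gr(2,A^\perp)$ over $\Bbbk[\epsilon]$ defined by the form $\psi_{\eta+\epsilon\eta'}$, where $\eta'$ lifts $h'$. By Lemma~\ref{lem:open}, an automorphism of $M\otimes\Bbbk[\epsilon]$ congruent to the identity takes this form to a multiple of $\psi$. It takes $A^\perp$ to some $(A+\epsilon A')^\perp$. This proves the claim.

Since $\cP$ is smooth over $\ZZ$, the claim implies that $\Phi$ is smooth. By \eqref{eq:isom}, $\Phi$ is an isomorphism on the automorphism group schemes of geometric points, so it is representable. Again by \eqref{eq:isom}, each nonempty geometric fibre has just one point. A smooth morphism with such fibres is \'etale and universally injective, hence an open immersion. By Theorem~\ref{thm:A}\ref{A:i}, the geometric points of its image are exactly the Fano--Mukai fourfolds of genus $10$.\qed

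\begin{scor}\label{cor:fields}
Let $F$ be any field. The groupoid of $F$-forms of Fano--Mukai fourfolds of genus $10$ is equivalent to that of triples $(D,*,Fa)$. Here $D$ is an Azumaya algebra of degree $3$ over a quadratic \'etale $F$-algebra, $*$ is a unitary involution, and $a\in D$ is invertible with $a^*=a$ and reduced trace zero. The equivalence preserves automorphism group schemes.
\end{scor}

\begin{proof}
The pairs $(D,*)$ are the forms of $\mathrm{Mat}_3\times\mathrm{Mat}_3$ with the involution $(x,y)\mapsto(y^{\rt},x^{\rt})$, whose automorphism group is $\Gamma$ \cite[\S29.D]{KMRT98}. So they correspond to $\Gamma$-torsors. Twisting $\cP$ by such a torsor gives the variety of lines $Fa$ as above. Now apply Theorem~\ref{thm:B}.
\end{proof}

\section{Automorphism groups of the singular sections}\label{sec:sing}

Put $\xi_0=\alpha|_\ft\in\ft^\vee$, and let $\mathrm N_n$ stand for a smooth connected unipotent group of dimension $n$. Theorem~\ref{thm:C} follows from the next statement. Its last four rows are the nilpotent coadjoint orbits, whose classification is known also in bad characteristic \cite{Stu71,Xue14}. We include a direct argument, which yields the stabilizers of the lines as well.

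\begin{thm}\label{thm:sing}
Every singular hyperplane section of $\Omega$ is isomorphic to exactly one $V(h)$ from the following table.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|l|l|l}
p&h&\Aut(V(h))_{\red}&\dim\Lie\Aut(V(h))\\ \hline
\ne2&\xi_0&\GL_2\rtimes\ZZ/2\ZZ&4\\
\ne2&\xi_0+f_\theta&(\Ga\times\Gm)\rtimes\ZZ/2\ZZ&2\\ \hline
2&\xi_0&\SO_4&6\\
2&\xi_0+f_\theta&\Ga\times\SL_2&5\\
2&\xi_0+f_\alpha&\Ga\times\SL_2&5\\
2&\xi_0+f_\theta+f_\alpha&\Ga^2&5\\ \hline
\text{any}&f_\alpha+f_\beta&\mathrm N_2\rtimes\Gm&3\quad(5\text{ if }p=2)\\
\text{any}&f_{\alpha+\beta}+f_{2\alpha+\beta}&\mathrm N_4\rtimes(\Gm\times\mathfrak S_3)&5\\
\text{any}&f_{2\alpha+\beta}&\Ga^3\rtimes\GL_2&7\quad(9\text{ if }p=2)\\
\text{any}&f_\theta&\mathrm N_5\rtimes\GL_2&9\quad(11\text{ if }p=3)
\end{array}
\]
\end{thm}

By Proposition~\ref{prop:extend}, we must find the $G$-orbits of the points $[h]$ with $V(h)$ singular, and the stabilizers $G_{[h]}$. Write $h=\xi+\nu$ as in Lemma~\ref{lem:normal}. We use two general facts. First, a smooth subgroup of $G$ containing $T$ is generated by the root subgroups it contains and by its elements normalizing $T$. Second, $r=\dim\fg h$ is the rank of the alternating form $b_h(X,Y)=h([X,Y])$, and
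\[
\dim\Lie G_{[h]}=15-r\ \text{ if }h\in\fg h,\qquad\dim\Lie G_{[h]}=14-r\ \text{ otherwise}.
\]
Here $h\in\fg h$ if and only if $h$ vanishes on $\ker b_h$.

\subsection{Proof of Theorem~\ref{thm:sing} for $\xi\ne0$}
Since $\Delta_\xi$ contains a long root, we may assume $\xi=\xi_0$ after scaling and applying the Weyl group. Then $\Delta_\xi=\{\pm\theta\}$ for $p\ne2$ and $\Delta_\xi=\{\pm\theta,\pm\alpha\}$ for $p=2$. Using $T$ and the reflections in $\Delta_\xi$, we bring $h$ to one of the first six rows.

We claim that any $g\in G(\Bbbk)$ taking one of these points $[h]$ to another, or to itself, fixes $[\xi]$. For $p\ne3$ the module $\fg$ is simple, so $L\cong\fg$. Then $h=\xi+\nu$ is the Jordan decomposition, and the claim follows. For $p=3$ the short root vectors and $H_\alpha$ span a $G$-submodule $\mathfrak i\subset\fg$, and $h|_{\mathfrak i}=\xi|_{\mathfrak i}\ne0$. The line through $\xi|_{\mathfrak i}$ is fixed by $T$ and by no short root subgroup. So $g$ normalizes the subgroup $\SL_3$ of the long roots. It preserves the splitting of $\fg$ into $\fsl_3$ and the span of the short root vectors. Now $h=\xi+\nu$ is the Jordan decomposition in $\fsl_3^\vee=\Lie\PGL_3$, and the claim follows again.

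Let $K=(\SL_2\times\SL_2)/\mu_2\cong\SO_4$ be the subgroup whose factors have roots $\pm\theta$ and $\pm\alpha$. The reduced stabilizer of $[\xi]$ is generated by $T$, the $U_\gamma$ with $\gamma\in\Delta_\xi$, and lifts of the reflections in $\theta$ and $\alpha$. For $p\ne2$ it is $\GL_2\rtimes\langle s\rangle$, where $\GL_2=\langle T,U_{\pm\theta}\rangle$ fixes $\xi$ and
\[
s=\Bigl(\diag(\sqrt{-1},-\sqrt{-1}),\ \bigl(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\bigr)\Bigr)\in K .
\]
The involution $s$ negates both $\xi$ and $f_\theta$. The stabilizer of $f_\theta$ in $\GL_2$ is $U_\theta\times\ker\theta\cong\Ga\times\Gm$. For $p=2$ the reduced stabilizer of $[\xi]$ is $K$, which fixes $\xi$. The reduced stabilizers in $K$ of $f_\theta$, $f_\alpha$ and $f_\theta+f_\alpha$ are $U_\theta\times\SL_2$, $\SL_2\times U_\alpha$ and $U_\theta\times U_\alpha$. They are pairwise non-conjugate in $K$. This gives the reduced groups and shows that these orbits are distinct.

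Put $\fm=\ft\oplus\langle e_\gamma:\gamma\in\Delta_\xi\rangle$. The span of the other root vectors is $b_h$-orthogonal to $\fm$. The form $b_h$ is nondegenerate on this span, because $b_\xi$ is and $\xi\in\overline{Th}$. On $\fm$ we have $b_h=b_\nu$. If $\nu=0$, then $\ker b_h=\fm$ and $h\notin\fg h$, which gives the dimensions $4$ and $6$.

Let $\nu\ne0$. The forms $\alpha|_\ft$ and $\theta|_\ft$ are equal for $p=2$ and independent otherwise. So $b_\nu|_\fm$ has rank $2$, and its kernel is the sum of $\ker\theta|_\ft$ and a subspace on which $h$ vanishes. Hence $h\in\fg h$ exactly when $p=2$. This gives the dimension $4-2=2$ for $p\ne2$, and $6-2+1=5$ for $p=2$.

\subsection{Proof of Theorem~\ref{thm:sing} for $\xi=0$}
Now $h=\sum_{\gamma>0}c_\gamma f_\gamma$. If $\gamma+\delta$ is a root, the Chevalley relations give
\begin{equation}\label{eq:chev}
e_\delta f_\gamma=\pm n f_{\gamma+\delta},\qquad
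n=\begin{cases}3&\text{if $\gamma$ is long and $\delta$ is short},\\2&\text{if $\gamma,\delta,\gamma+\delta$ are short},\\1&\text{otherwise}.\end{cases}
\end{equation}
Under the $\SL_2$ with roots $\pm\alpha$, the space $L_1=\langle f_\beta,f_{\alpha+\beta},f_{2\alpha+\beta},f_{3\alpha+\beta}\rangle$ is the space of binary cubic forms. Up to sign, this basis consists of the monomials.

\emph{Suppose $c_\alpha c_\beta\ne0$.} Using $T$, take $c_\alpha=c_\beta=1$. The coefficients in heights $2,3,4,5$ of
\[
u_\theta(s_5)\,u_{3\alpha+\beta}(s_4)\,u_{2\alpha+\beta}(s_3)\,u_{\alpha+\beta}(s_2)\,u_\beta(s_1)\,u_\alpha(s_0)\,(f_\alpha+f_\beta)
\]
are
\[
\pm3s_0\pm s_1,\qquad\pm3s_0^2\pm2s_2,\qquad\pm s_3+q(s_0,s_1,s_2),\qquad\pm s_4+q'(s_0,\dots,s_3)
\]
for some polynomials $q,q'$. For every $p$ this map $\mathbb A^6\to\mathbb A^4$ is onto, and its reduced zero fibre is $\mathbb A^2$. So $h$ is conjugate to $f_\alpha+f_\beta$, and the reduced stabilizer of $[f_\alpha+f_\beta]$ in $B$ is $\mathrm N_2\rtimes\ker(\alpha-\beta)$. Suppose that an element with Bruhat decomposition $bnb'$ fixes $[f_\alpha+f_\beta]$. Then $n$ takes $\alpha$ and $\beta$ to positive roots, so the element lies in $B$.

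\emph{Suppose $c_\alpha c_\beta=0$.} If $c_\beta=0$, the $\SL_2$ with roots $\pm\beta$ allows us to make $c_\alpha=0$. So in any case we may take $h\in L_1\oplus\Bbbk f_\theta$. If the $L_1$-component is zero, then $[h]=[f_\theta]$. If not, \eqref{eq:chev} shows that the unipotent radical $\mathrm N_5$ of $P$ translates $c_\theta$ through a nonzero linear form on $\mathrm N_5/U_\theta\cong\Ga^4$. Then we may take $h\in L_1$. A cubic with a triple root gives the orbit of $[f_\theta]$, one with a double root gives that of $[f_{2\alpha+\beta}]$, and one with distinct roots gives that of $[f_{\alpha+\beta}+f_{2\alpha+\beta}]$.

The reduced stabilizers of $[f_\theta]$ and $[f_{2\alpha+\beta}]$ contain $T$. By \eqref{eq:chev} they are $P$ and $U_{2\alpha+\beta}U_{3\alpha+\beta}U_\theta\rtimes\langle T,U_{\pm\beta}\rangle$, respectively.

For $h=f_{\alpha+\beta}+f_{2\alpha+\beta}$, the stabilizer of $[h]$ in $\mathrm N_5$ is the kernel $\mathrm N_4$ of the above linear form. Its stabilizer in the Levi factor $\GL_2$ of $P$ is $\Gm\times\mathfrak S_3$. Suppose that $bnb'$ fixes $[h]$. The cubic part of $b'h$ has distinct roots, so the support of $b'h$ meets both $\{\beta,\alpha+\beta\}$ and $\{2\alpha+\beta,3\alpha+\beta\}$. Since $nb'h\in L_1\oplus\Bbbk f_\theta$, the long root $n^{-1}\theta$ makes an acute angle with every root of this support. Only $\theta$ does so. Thus $n\in P$, and the reduced stabilizer is $\mathrm N_4\rtimes(\Gm\times\mathfrak S_3)$.

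In all four cases $h\in\ft h$, so the Lie algebra has dimension $15-r$. By \eqref{eq:chev}, for $f_\theta$ we have $r=6$, or $r=4$ if $p=3$. For $f_{2\alpha+\beta}$ we have $r=8$, or $r=6$ if $p=2$. In the other two cases, grade $\fg$ and $L$ so that $h$ has degree $1$. Since $b_h$ is alternating, $r$ is twice the rank of $X\mapsto Xh$ on the part of degree $\ge0$.

For $f_\alpha+f_\beta$ use the height. The ranks in degrees $0,\dots,4$ are $2,1,1,1,1$, except that the rank in degree $2$ is zero if $p=2$. So $r=12$, or $r=10$ if $p=2$. For $f_{\alpha+\beta}+f_{2\alpha+\beta}$ use the grading by $\theta^\vee$. In degree $0$ the map $\fgl_2\to L_1$ is bijective: the centre acts on $L_1$ with weight one, and a nonzero vector field on $\PP^1$ cannot have three distinct zeros. In degree $1$ the rank is $1$. So $r=10$.

These four stabilizers have dimensions $3,5,7,9$, and those with $\xi\ne0$ have even dimension. So all orbits in the table are distinct.\qed

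\end{document}
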